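\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\title{Uniform semi-Latin squares of every order\\ with nearly linear index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(n\times n)/k$ \textit{semi-Latin square} places $nk$ treatments in
an $n\times n$ array, $k$ to a cell, so that every row and every column
contains each treatment once. It is \textit{uniform}, of \textit{index}
$\mu>0$, if cells in different rows and different columns always share
$\mu$ treatments. Bailey and Soicher showed that, when $n-1$ is a prime
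power, every index $\mu\ge(n-3)(n-4)$ occurs. We remove the hypothesis
on $n$ and make the bound nearly linear: there is a constant $C$ such
that, for every $n>2$, every index $\mu\ge Cn(\log n)^{10}$ occurs.
In particular, for every $n$ there is an exactly pairwise uniform list of
$O(n^3(\log n)^{10})$ permutations of $n$ points. Throughout this range,
Schur optimal semi-Latin squares therefore exist and are the uniform
ones. We also bound the least pairwise-variance aberration for every
order, and obtain affine resolvable designs, orthogonal arrays and
balanced incomplete-block designs.
\end{abstract}

\section{Introduction}

Let $n>2$ and $k>0$. An $(n\times n)/k$ \textit{semi-Latin square}, of
\textit{order} $n$, is an arrangement of $nk$ \textit{treatments} in the
cells of an $n\times n$ array, $k$ to a cell, in which every row and every
column contains each treatment exactly once. It is \textit{uniform} if there
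is a positive integer $\mu$, its \textit{index}, such that any two cells
in different rows and different columns have $\mu$ treatments in common.
Then $k=\mu(n-1)$. The smallest example has $n=3$ and $\mu=1$:
\[
\begin{array}{|c|c|c|}
\hline 1\;4&2\;5&3\;6\\
\hline 3\;5&1\;6&2\;4\\
\hline 2\;6&3\;4&1\;5\\
\hline
\end{array}
\]
Superposing two uniform squares of the same order adds their indices.

\citet{Soicher12} introduced these designs and proved that they are Schur
optimal. \citet{BS21} showed that, when they exist, no other semi-Latin
square of the same size is Schur optimal. This leaves the question of which
pairs $(n,\mu)$ occur. Index $1$ occurs precisely when there are $n-1$
mutually orthogonal Latin squares (MOLS) of order $n$, so all indices
occur when $n$ is a prime power. When $n-1>2$ is a prime power, index
$n-2$ occurs, and so does $(n-2)/2$ for even $n$ \citep{Suen82,Soicher12}.
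For the same orders, \citet{BS21} constructed a square of index $n-3$.
They deduced that all indices $\mu\ge(n-3)(n-4)$ occur, with a bound about
half as large for even $n$. For general $n$, the theorem of \citet{KLP17}
on $t$-wise uniform sets of permutations gives some index at most $n^c$,
for an unspecified constant $c$.

In this paper we prove that, for every $n>2$, every index
$\mu\ge Cn(\log n)^{10}$ occurs, where $C$ is an absolute constant. We then
draw consequences for Schur optimality, for pairwise-variance aberration,
and for some related designs.

The construction uses no finite fields. It fills in the square one row at
a time, rounding an exact fractional extension at each stage, as in the
method of \citet{Baranyai75}. The rounding combines the Gram--Schmidt idea
of \citet{Klein00} and \citet{BDGL19} with the pivotal method of
\citet{DT98}. We plant trades which make the equations triangular, so that
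the rounding can end with no error. We also keep the rounding errors
sufficiently unbiased for these trades to remain usable in later rows.

We do not determine the least index for a given order. In particular, we do
not know whether it is bounded, or even whether it is $o(n)$.

\section{Uniform lists of permutations}

Write $[n]=\{1,\ldots,n\}$. A treatment determines a permutation $f$ of
$[n]$, where $f(x)$ is the column containing it in row $x$. We call $x$ a
\textit{position} and $f(x)$ a \textit{value}. A list of $N=\mu n(n-1)$
permutations, with repeats allowed, is \textit{$j$-balanced} if each value
occurs $\mu(n-1)$ times in each of the first $j$ positions, and each
ordered pair of distinct values occurs $\mu$ times in any two of these
positions. Thus a uniform semi-Latin square of index $\mu$ is the same
thing as an $n$-balanced list, which we call a \textit{uniform list}.

Our main result is the following. Logarithms are natural.

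\begin{thm}\label{TH:main}
There is a constant $C$ such that a uniform $(n\times n)/(\mu(n-1))$
semi-Latin square exists for all integers $n>2$ and
$\mu\ge Cn(\log n)^{10}$. For sufficiently large $n$ we may take $C=1$.
\end{thm}

The proof is completed in Section~\ref{SEC:construction}. Here we set up
the equations for one position. Let $n\ge4$ and $1\le j\le n-1$, and let
$e_1,\ldots,e_n$ be the standard basis of $\mathbb{R}^n$. For a permutation
$f$, put
\[
\Phi_x(f)=e_{f(x)}e_{f(j)}^T\quad(x\in[n]\setminus\{j\}),\qquad
\Phi_0(f)=\begin{cases}e_{f(j)}&\text{if }j\le n-2,\\
\Phi_n(f)&\text{if }j=n-1.\end{cases}
\]
Let $\Phi(f)=(\Phi_0(f),\ldots,\Phi_{j-1}(f))$. This vector has at most
$n^3$ coordinates, and depends only on $f(1),\ldots,f(j)$. When matrices
are components of such vectors, we use the entrywise inner product and its
norm. Let $b$ be $N$ times the mean of $\Phi$ over all permutations. A
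$(j-1)$-balanced list with $\sum_f\Phi(f)=b$ is $j$-balanced. Put
\[ v(f)=\Phi(f)-\Phi\bigl(f\circ(j\;\,j+1)\bigr). \]
Let $X=[n]\setminus\{j\}$ if $j\le n-2$, and $X=[n-2]$ if $j=n-1$.
Let $W$ be the space of real $n\times n$ matrices whose diagonal entries,
row sums and column sums all vanish.

\begin{lem}\label{LEM:fractional}
\begin{enumerate}
\item In a $(j-1)$-balanced list, keep $f(1),\ldots,f(j-1)$ for each $f$,
and choose $f(j)$ uniformly from the unused values. Then
$\E\sum_f\Phi(f)=b$. Moreover, an $(n-1)$-balanced list is uniform.
\item Let real weights $m_f$ sum to zero over the permutations with any
given first $j-1$ values, and put $d_x=\sum_f m_f\Phi_x(f)$. If $d_0=0$,
then $d_x\in W$ for $1\le x<j$, and $\sum_{x\in X}d_x=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $L=n-j+1$. Counting shows that a value $y$ is unused by $\mu(n-1)L$
members of the list. Of these, $\mu L$ have a given value $u\ne y$ in a
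given position $x<j$, and $\mu L(L-1)$ also leave a given $y'\ne y$ unused.
This proves the first assertion of part~1, and the same count with $L=1$
proves the second.

For part~2, let $1\le x<j$. The diagonal of $d_x$ vanishes, and its row sums
vanish by the hypothesis on the weights. The column sums of $\Phi_x(f)$,
and the matrix $\sum_{x\in[n]\setminus\{j\}}\Phi_x(f)$, depend only on
$f(j)$, and so are linear functions of $\Phi_0(f)$. Finally, $d_n=d_0$ when
$j=n-1$.
\end{proof}

A \textit{rectangle} is a matrix $(e_u-e_{u'})(e_y-e_{y'})^T$ with
$u,u',y,y'$ distinct. It lies in $W$. For each $u\ge2$, fix a tree $T_u$ on
$[n]\setminus\{1,u\}$ with degrees at most $3$ and diameter $O(\log n)$.
For each $u\ge3$, fix $y_u\notin\{1,2,u\}$.

\begin{lem}\label{LEM:rectangles}
\begin{enumerate}
\item If $\theta\in W$ and $M$ is a uniformly random rectangle, then
$\E\langle\theta,M\rangle^2\ge\|\theta\|^2/n^2$.
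\item The rectangles
\[
(e_u-e_1)(e_y-e_{y'})^T\quad(u\ge2,\ yy'\in T_u),\qquad
(e_u-e_2)(e_1-e_{y_u})^T\quad(u\ge3)
\]
form a basis of the lattice of integer matrices in $W$. In this basis, any
rectangle has $O(\log n)$ non-zero coefficients, each $O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $u$ and $y$, the mean of $\langle\theta,M\rangle$ over $u',y'$ is
\[
\Bigl(1+\frac2{n-2}\Bigr)\theta_{uy}
+\frac{\theta_{uy}+\theta_{yu}}{(n-2)(n-3)}.
\]
This operation multiplies the symmetric and skew-symmetric parts of
$\theta$ by factors at least $1$. So part~1 follows from Jensen's inequality.

Given an integer matrix in $W$, a unique integer combination of rectangles
of the second kind clears column $1$. Each row $u\ge2$ is then a zero-sum
vector on the vertices of $T_u$, and is cleared by a unique integer
combination of the first kind. Row $1$ then vanishes. For a rectangle, this
uses at most two elements of the second kind and $O(1)$ paths in the trees.
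\end{proof}

\section{Three probabilistic lemmas}

Let $n$ be large, and put $\ell=\log n$ and $R=\lceil\ell^4\rceil$. All
dimensions and index sets below have size $n^{O(1)}$. Implied constants are
absolute, and $c$ denotes a positive absolute constant which may change
from line to line. An event holds \textit{with high probability} (w.h.p.)
if it fails with probability $n^{-\omega(1)}$. We write $A\preceq B$ if
$B-A$ is positive semidefinite. In this section, matrices have the operator
norm.

We use the matrix Freedman inequality of \citet{Tropp11}, in the following
form. Let $(Z_r)$ be a martingale of symmetric $D\times D$ matrices with
$Z_0=0$, whose differences $Y_r$ always satisfy $\|Y_r\|\le\rho$ and
$\sum_r\E_{r-1}Y_r^2\preceq\rho^2I$. Then
$\Pr(\max_r\|Z_r\|\ge a\rho)\le2De^{-a/3}$ for $a\ge1$. In particular,
\begin{equation}\label{EQ:freedman}
\text{if $\rho=o(1/\ell)$, then w.h.p.\ }\max_r\|Z_r\|\le1/4.
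\end{equation}

Call a random vector a \textit{$\kappa$-noise} if it is a finite sum of
martingale differences $\zeta_r$ which always satisfy $\|\zeta_r\|\le\kappa$
and $\sum_r\E_{r-1}\zeta_r\zeta_r^T\preceq\kappa^2I$. Its image under a
linear map of norm at most $a$ is an $a\kappa$-noise. A $\kappa$-noise
followed by a conditional $\kappa'$-noise gives a $(\kappa+\kappa')$-noise.

The first lemma does the rounding. Let integer vectors $v_1,\ldots,v_m$ be
divided into a sequence of \textit{batches}. Relative to a batch, the
\textit{cost} of a vector is the least value of $\|a\|$ among its
expressions $\sum a_iv_i$ using only later batches.

\begin{lem}\label{LEM:rounding}
Suppose that each batch is of one of two kinds:
\begin{itemize}
\item \emph{ordinary}: it is one vector, of cost $O(\ell^{-3/2})$;
\item \emph{pivotal}: it has $R$ vectors, whose differences have cost at
most $R^{-1/2}$, and some linear form with integer coefficients is $1$ on
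these vectors and $0$ on all later ones.
\end{itemize}
Let $\bar s\in[-\frac12,\frac12]^m$ be such that
$\frac12\sum(\bar s_i+1)v_i$ is an integer vector. Then there is an
$O(\sqrt{\log\ell})$-noise $\xi$ with $\sum\xi_iv_i=0$, such that w.h.p.\
$\bar s+\xi\in\{\pm1\}^m$.
\end{lem}

\begin{proof}
Let $\cN_r$ be the space of vectors $a$ with $\sum a_iv_i=0$ that vanish
before batch $r$. The spaces $H_r=\cN_r\cap\cN_{r+1}^\perp$ are mutually
orthogonal. By the bounds on costs, any vector on batch $r$ (with zero sum,
if the batch is pivotal) extends to an element of $\cN_r$ of at most twice
its norm. Projecting onto $H_r$ gives a linear extension map $J_r$ of norm
at most $2$.

Start with $s=\bar s$ and treat the batches in order. Stop if, on reaching a
batch, one of its coordinates is outside $[-1,1]$. Every change made on
batch $r$ is extended by $J_r$. For an ordinary batch, move its coordinate
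to $\pm1$ by a change of mean zero.

For a pivotal batch, the given linear form shows that $\frac12\sum(s_i+1)$,
summed over the batch, is an integer. Pair off the coordinates of the batch
that are not $\pm1$, leaving at most one over. For each pair $i,i'$, add a
random multiple of $e_i-e_{i'}$, of mean zero, which keeps both coordinates
in $[-1,1]$ and takes one to $\pm1$. After $\lceil\log_2R\rceil$ such rounds,
at most one coordinate is not $\pm1$, and so by integrality there is none.

The changes from batch $r$ have bounded norms, lie in $H_r$, and have total
conditional covariance at most $O(\log R)$ times the projection onto $H_r$.
So the sum $\xi$ of all changes is an $O(\sqrt{\log\ell})$-noise.

If $i$ is in batch $r$, then $\|e_i-a\|=O(\ell^{-3/2})$ for some
$a\in\cN_r$. For an ordinary batch this is the hypothesis. For a pivotal
batch, use the fact that $v_i$ minus the batch mean has cost at most
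$R^{-1/2}$. All changes made before batch $r$ are orthogonal to $a$. Their
effect on $s_i$ is therefore an $O(\ell^{-3/2}\sqrt{\log\ell})$-noise, and
by \eqref{EQ:freedman} w.h.p.\ we never stop.
\end{proof}

The second lemma says that signs chosen in this way have much the same
effect on a Gram matrix as independent signs.

\begin{lem}\label{LEM:gram}
Let $(w_{i0},\ldots,w_{im})$, for $i\in U$, be independent random sequences
of vectors. Put
\[
v_i=w_{i0}+\sum_{x=1}^m s_{ix}w_{ix},\qquad
\Gamma=\sum_i\sum_{x=0}^m\E\,w_{ix}w_{ix}^T.
\]
Suppose that always $v_iv_i^T\preceq\delta\Gamma$ for all choices
$s_{ix}=\pm1$, and $w_{ix}w_{ix}^T\preceq\delta_x\Gamma$ for $x\ge1$, where
$\sum_x\delta_x\le\delta=o(\ell^{-4})$. Let the vectors $(s_{ix})_{i\in U}$
be generated for $x=1,\ldots,m$ in turn, each being an $\ell$-noise
conditional on all the $w$ and on the past. Then, w.h.p., if $s_{ix}=\pm1$
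whenever $w_{ix}\ne0$, we have
\[ \tfrac12\Gamma\preceq\sum_i v_iv_i^T\preceq2\Gamma. \]
\end{lem}

\begin{proof}
Restrict to the range of $\Gamma$, and change coordinates so that
$\Gamma=I$. Averaging over signs gives
$\sum_xw_{ix}w_{ix}^T\preceq\delta I$. Hence \eqref{EQ:freedman} shows that
w.h.p.\ $\|\sum_{i,x}w_{ix}w_{ix}^T-I\|\le1/4$. Condition on such vectors
$w$, and put
\[
u_{ix}=w_{i0}+\sum_{1\le y<x}s_{iy}w_{iy},\qquad
D_{ix}=u_{ix}w_{ix}^T+w_{ix}u_{ix}^T,\qquad
Z_x=\sum_{1\le y\le x}\sum_i s_{iy}D_{iy}.
\]
Stop after the first $x$ at which $\|Z_x\|>1/4$ or the condition
$s_{ix}=\pm1$ is violated. Until then, $\|u_{ix}\|^2\le\delta$ by convexity,
and
\begin{equation}\label{EQ:partial}
\sum_i u_{ix}u_{ix}^T=\sum_i\sum_{0\le y<x}w_{iy}w_{iy}^T+Z_{x-1}\preceq2I.
\end{equation}
Consequently
\[
\sum_{x,i}D_{ix}^2\preceq
2\sum_{x,i}\bigl(\delta_xu_{ix}u_{ix}^T+\delta w_{ix}w_{ix}^T\bigr)
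\preceq8\delta I.
\]
A martingale difference $\zeta$ of the noise at stage $x$ changes $Z$ by
$Y=\sum_i\zeta_iD_{ix}$. For any vector $\phi$,
\[
\|Y\phi\|^2=\sum_{i,i'}\zeta_i\zeta_{i'}\langle D_{ix}\phi,D_{i'x}\phi\rangle.
\]
So both $Y^2$, and the sum of its conditional expectations over stage $x$,
are at most $\ell^2\sum_iD_{ix}^2$. Thus \eqref{EQ:freedman} applies with
$\rho=\ell\sqrt{8\delta}$. The identity in \eqref{EQ:partial}, with
$x=m+1$, finishes the proof.
\end{proof}

The third lemma is a standard use of random walks for routing
(compare \citealp{ACG94}).

\begin{lem}\label{LEM:paths}
Form a multigraph on $n-2$ vertices by independent trials, each of which,
with the same probability, supplies a uniformly random edge. Suppose that
the expected number of edges is at least $cn\ell^8$. Fix a list of pairs of
vertices in which no vertex occurs more than $3R$ times. Then w.h.p.\ these
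pairs can be joined by edge-disjoint paths of length $O(\ell)$.
\end{lem}

\begin{proof}
Split the trials into $m=\lceil3\ell\rceil$ nearly equal groups. Since $2^m$
exceeds the number of pairs, it suffices that each group can join at least
half of any sublist.

The Laplacian $\mathcal L$ of one group has mean $\Delta$ times the
projection onto the zero-sum vectors, where $\Delta\ge c\ell^7$. By
\eqref{EQ:freedman}, w.h.p.\ it is within $\Delta/4$ of its mean. Then
$P=I-\mathcal L/(2\Delta)$ is symmetric and stochastic, and for $r\ge m$
every entry of $P^r$ is $(1+o(1))/n$.

For each pair $(y,y')$, independently take the $2m$-step $P$-walk from $y$,
conditioned to end at $y'$. It crosses a given edge from $u$ to $u'$ at
step $r$ with probability
\[ \frac{P^{r-1}(y,u)\,P^{2m-r}(u',y')}{2\Delta\,P^{2m}(y,y')}. \]
One factor in the numerator is $O(1/n)$, and the other sums to at most $3R$
over the pairs. So each edge is used $O(R\ell/\Delta)$ times in expectation.
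A given walk therefore shares an edge with another with probability
$O(R\ell^2/\Delta)<1/2$. In some outcome at least half the walks share no
edge with any other, and we shorten these to paths.
\end{proof}

\section{A construction of uniform semi-Latin squares of every order}
\label{SEC:construction}

Until the end of this section, $n$ is large. By superposition we may assume
that $n\ell^{10}\le\mu\le3n\ell^{10}$. Put
\[ p=\frac1{10\ell},\qquad K=\frac{Np^2}{n^3}=\Theta(\ell^8). \]

\subsection*{The starting permutations}

A \textit{skeleton} consists of a uniformly random permutation $g$ and an
independent partial matching $\tau$ of the positions, formed as follows.
For $x=1,\ldots,n$ in turn, if $x$ is still unmatched, then with probability
$p$ match it to a uniformly random unmatched later position $\tau x$, if
there is one. We call $(x,\tau x)$ a \textit{switch}. It \textit{opens} at
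$x$, \textit{closes} at $\tau x$, and \textit{carries} the values $g(x)$ and
$g(\tau x)$.

Prescribe one switch or two disjoint switches. A position outside them,
with $m$ unmatched positions beyond it, takes a prescribed position with
probability at most $4p/m$. The numbers $m$ strictly decrease, and
$\prod_{m\le n}(1-4p/m)\ge1/2$. So the prescribed switches $(x,x')$ all occur
with probability at least $\frac12\prod p/(n-x)$. Summing over $\tau j$ gives
\begin{equation}\label{EQ:switch}
\begin{aligned}
\Pr(\text{a switch opens at }j)&\ge p/2,\\
\Pr(\tau x=x'\text{ and a switch opens at }j)&\ge\frac{p^2}{4(n-x)}
\qquad(x<j,\ x<x'\in X).
\end{aligned}
\end{equation}

Our $N$ permutations are grouped into \textit{units}, with independent
skeletons. A unit is either a \textit{single}, with one member, or a
\textit{twin}, with two. Some of its switches are \textit{live}. The classes
of units are as follows.
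\begin{itemize}
\item For $t\in[n]$, the class $\cT_t$ has $\lfloor N/(10n)\rfloor$ twins.
The switches opening at $t$ or later are live. We write $\cT_{>t}$ for
$\bigcup_{t'>t}\cT_{t'}$.
\item For $h=1,2$, the class $\cH_h$ has $\lfloor N/10\rfloor$ twins. If a
switch carries $h$, then it and all switches opening later are live.
\item The remaining permutations are singles, divided as evenly as possible
between classes $\cA$ and $\cB$. All their switches are live.
\end{itemize}
No other switch is live. A live switch of unit $i$ opening at $x$ receives a
sign $s_{ix}$ at step $x$. The first (or only) member of the unit is $g$ with
the values interchanged on each switch of sign $-1$. The second member is $g$
with the values interchanged on each switch of sign $+1$. Switches with no
sign are left as they are in $g$.

\subsection*{One step}

For $j=1,\ldots,n-1$, step $j$ \textit{succeeds} if its signs make
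$\sum_f\Phi(f)=b$. The construction halts at the first failure, and all
later $s_{ix}$ are then set to $0$.

Suppose that the first $j-1$ steps have succeeded. At step $j$ we reveal, for
each unit, the value $g(j)$, and whether a switch opens or closes at $j$. If
one opens, we reveal $g(\tau j)$ but not $\tau j$. The signs will depend only
on what has been revealed and on auxiliary randomness. The \textit{history}
consists of this information from the earlier steps.

Given the history, the skeletons are independent. The closing positions of
the switches still open form a uniformly random injection into
$\{j,\ldots,n\}$. So the unused values of each member are arranged uniformly
at random in these positions.

Call unit $i$ \textit{active} if a live switch opens at $j$. Its contribution
to $\sum_f\Phi(f)$ has the form $\bar\Phi_i+\frac12s_{ij}v_i$, where $v_i$ is
an integer vector. For an inactive unit, put $v_i=0$ and $s_{ij}=0$.
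Interchanging $g(j)$ and $g(\tau j)$ preserves both activity and the
conditional law. Hence $\bar\Phi_i$ is a conditional expectation of the
contribution of unit $i$ before the new sign is applied. Put
$\nu_i=\bar\Phi_i-\E(\bar\Phi_i\mid\text{history})$. By
Lemma~\ref{LEM:fractional}, the step succeeds exactly when
\begin{equation}\label{EQ:goal}
\sum_i s_{ij}v_i=-2\sum_i\nu_i.
\end{equation}

Put $z_x=e_{g(x)}-e_{g(\tau x)}$. For an active twin,
\begin{equation}\label{EQ:twin}
v_i=\sum_{x<j}s_{ix}w_{ix}.
\end{equation}
Here $w_{ix}=0$ unless a live switch opens at $x$. In that case
$\tau x\in X$, and $w_{ix}$ has the rectangle $z_xz_j^T$ in component $x$,
its negative in component $\tau x$ if $\tau x<j$, and zeros elsewhere. For an
active single, $v_i$ is one of the vectors $v(f)$. It has the same expansion,
with each $w_{ix}$ halved and with a further term $w_{i0}$ determined by the
skeleton.

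We use two kinds of quadratic form. First, let $\Omega=\E\,v(g)v(g)^T$ for
uniformly random $g$. Renaming the values acts orthogonally and permutes the
vectors $v(f)$ transitively. So $v(f)^T\Omega^+v(f)$, where $\Omega^+$ is the
Moore--Penrose inverse, is constant and equals the rank of $\Omega$. Thus
\begin{equation}\label{EQ:omega}
v(f)v(f)^T\preceq n^3\Omega,\qquad \nu_i\nu_i^T\preceq4n^3\Omega,
\end{equation}
the latter because $\nu_i/2$ is a convex combination of $0$ and vectors $v(f)$.

Secondly, let $\theta$ lie in the space containing the $\Phi(f)$. For
$1\le x<j$, let $\theta_x$ be the orthogonal projection onto $W$ of component
$x$ of $\theta$. For $x>j$, put $\theta_x=0$. For $0\le t<j$, define
\[
Q_t(\theta)=\min_{\psi\in W}\sum_{x\in X,\ x>t}(x-t)\|\theta_x-\psi\|^2.
\]

\begin{lem}\label{LEM:energy}
Whatever the earlier signs, if components $0,\ldots,t$ of $d=\sum a_iv_i$
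vanish, then $\langle\theta,d\rangle^2\le O(\ell)\,\|a\|_1^2\,Q_t(\theta)$
for all $\theta$.
\end{lem}

\begin{proof}
Each $v_i$ is a signed sum of at most four vectors $\Phi(f)$, so $d$ arises
from weights as in Lemma~\ref{LEM:fractional}(2), with
$\|d_x\|\le4\|a\|_1$. By that lemma, for any $\psi$,
\[
\langle\theta,d\rangle=\sum_{x\in X,\ x>t}\langle\theta_x-\psi,d_x\rangle.
\]
Now use the Cauchy--Schwarz inequality and $\sum_{x>t}1/(x-t)=O(\ell)$.
\end{proof}

The \textit{level} of an active single is $0$. The level of an active twin
is the position at which its first live switch opens. If unit $i$ has level
$t$, then the components of $v_i$ before $t$ vanish. Twins of level $j$ have
$v_i=0$, and all other levels are at most $t_*=\min(j-1,n-3)$.

For $0\le t\le t_*$, component $t$ of $v_i$, for a unit of level $t$, lies in
the following lattice $\Lambda_t$.
\begin{itemize}
\item If $t\ge1$, it consists of the integer matrices in $W$, with the basis
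of Lemma~\ref{LEM:rectangles}.
\item If $t=0$ and $j\le n-2$, it consists of the zero-sum integer vectors,
with basis $e_y-e_1$ $(y\ge2)$.
\item If $t=0$ and $j=n-1$, it consists of the skew-symmetric integer
matrices, with basis $e_ye_{y'}^T-e_{y'}e_y^T$ $(y<y')$.
\end{itemize}
A \textit{bundle} for a basis element $\beta$ of $\Lambda_t$ is a set $P$ of
active units of level $t$, with signs $\epsilon_i$, such that component $t$
of $v_P=\sum_{i\in P}\epsilon_iv_i$ is $\beta$. We require $P$ to consist of
one single if $t=0$, and of $O(\ell)$ twins from $\cH_1\cup\cH_2$ otherwise.

The step relies on four conditions.
\begin{itemize}
\item[(C1)] $\sum_i\E(\nu_i\nu_i^T\mid\text{history})\preceq9N\Omega$.
\item[(C2)] $\sum_{i\in U}v_iv_i^T\succeq(pN/24)\Omega$ for $U=\cA$ and for
$U=\cB$.
\item[(C3)] $\sum_{i\in\cT_{>t}}\langle\theta,v_i\rangle^2\ge cKQ_t(\theta)$
for all $\theta$ and $0\le t<j$.
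\item[(C4)] There is a family of disjoint bundles containing $R$ bundles for
each basis element of each of $\Lambda_0,\ldots,\Lambda_{t_*}$.
\end{itemize}

\begin{lem}\label{LEM:step}
There is a rule for choosing a real vector $(s_{ij})_i$ with these properties.
\begin{enumerate}
\item W.h.p., if \textup{(C1)--(C4)} hold, then $s_{ij}=\pm1$ for all active
units and \eqref{EQ:goal} holds.
\item Let $G$ be either $\cA$ or the set of all units outside $\cA$.
Conditional on the history and on the entire skeletons of the units in $G$,
the vector $(s_{ij})_{i\in G}$ is an $\ell$-noise, whether or not the step
succeeds.
\end{enumerate}
\end{lem}

\begin{proof}
We first find a fractional solution $\bar s$ of \eqref{EQ:goal}. It is zero
on the twins, and on $\cA$ and $\cB$ it is the solution of least norm of
\[
\sum_{i\in\cA}\bar s_iv_i=-2\sum_{i\notin\cA}\nu_i,\qquad
\sum_{i\in\cB}\bar s_iv_i=-2\sum_{i\in\cA}\nu_i.
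\]
If (C1) fails, or (C2) fails for one of these classes, put $\bar s=0$ on the
class or classes concerned instead.

Condition as in part~2, and let $V$ have as columns the $v_i$ for the
singles in $G$. Then $V$ is fixed, while the $\nu_i$ for $i\notin G$ are
still independent with mean zero. Unless it has been set to zero, $\bar s$ is
given on these singles by $-2\sum_{i\notin G}V^+\nu_i$. By (C2) and
\eqref{EQ:omega}, each summand has squared norm $O(n^3/(pN))=O(1/K)$. By (C1)
and (C2), their total covariance is at most $O(1/p)I$. So $\bar s$ is an
$O(\sqrt\ell)$-noise on $G$. Moreover, for a single $i\in G$,
\[
\bar s_i=\langle\bar s,V^+Ve_i\rangle,\qquad
\|V^+Ve_i\|^2=v_i^T(VV^T)^+v_i=O(1/K).
\]
Applying \eqref{EQ:freedman} for both choices of $G$, we find that w.h.p.\
$\|\bar s\|_\infty\le1/2$. If this bound or any of (C1)--(C4) fails, output
$\bar s$ and declare failure.

Otherwise, replace each bundle $P$ from (C4) by one variable $s_P$, with
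vector $v_P$, by setting $s_{ij}=\epsilon_is_P$ for $i\in P$. The vector
$\bar s$ has this form, since it vanishes on twins. The $R$ bundles for a
basis element form a pivotal batch, and each other active unit forms an
ordinary batch. Order the batches by level, with ordinary batches first
within each level. We check the hypotheses of Lemma~\ref{LEM:rounding}.

The expression $\sum\bar\Phi_i+\frac12\sum s_{ij}v_i$ equals $b$ at $\bar s$,
and is an integer vector when all the new variables equal $-1$. Subtracting
gives the integrality hypothesis. Each $\Lambda_t$ consists of all the
integer points of a subspace, so its coordinate functions extend to linear
forms with integer coefficients. Applied to component $t$, these are the
forms required for the pivotal batches.

By (C3), Lemma~\ref{LEM:energy} and duality, a vector $\sum a_iv_i$ whose
components $0,\ldots,t$ vanish is a combination of the $v_i$ for
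$i\in\cT_{>t}$, with coefficient vector of norm
\begin{equation}\label{EQ:cost}
O\bigl(\|a\|_1\sqrt{\ell/K}\bigr)=O\bigl(\|a\|_1\ell^{-7/2}\bigr).
\end{equation}
The active twins in $\cT_{>t}$ come after every batch of level $t$. So the
difference of two vectors in a pivotal batch has cost $O(\ell^{-5/2})$, which
is less than $R^{-1/2}$.

For an ordinary unit $i$ of level $t\le t_*$, write component $t$ of $v_i$ as
$\sum m_\beta\beta$, with $O(\ell)$ bounded non-zero coefficients. For each
$\beta$, subtract from $v_i$ the mean of the batch for $\beta$, multiplied by
$m_\beta$. The coefficients used have norm $O(\sqrt{\ell/R})=O(\ell^{-3/2})$.
The remainder is covered by \eqref{EQ:cost} with $\|a\|_1=O(\ell^2)$. So
$v_i$ has cost $O(\ell^{-3/2})$.

Now add to $\bar s$ the noise given by Lemma~\ref{LEM:rounding}, generated
with fresh randomness. This gives part~1. In the original variables it is an
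$O(\sqrt{\ell\log\ell})$-noise, as the bundles are disjoint and have size
$O(\ell)$. This gives part~2.
\end{proof}

\subsection*{Verifying the conditions}

We use the rule of Lemma~\ref{LEM:step} at every step. By part~2 of that
lemma, we may apply Lemma~\ref{LEM:gram} to the signs from steps
$1,\ldots,j-1$, for any fixed set $U$ of units contained in $\cA$ or disjoint
from it, and for any vectors $w_{ix}$ determined by the skeleton of unit $i$.
Note that $\Gamma$ is what the mean of $\sum v_iv_i^T$ would be if the signs
were independent and fair. With such signs, each member is a uniformly random
permutation independent of $\tau$, since interchanging the values on a switch
does not affect which switches are live.

\begin{lem}\label{LEM:conditions}
W.h.p., if the first $j-1$ steps succeed, then \textup{(C1)--(C4)} hold at
step $j$.
\end{lem}

\begin{proof}
For the non-zero vectors in \eqref{EQ:twin} we have
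\begin{equation}\label{EQ:w}
|\langle\theta,w_{ix}\rangle|
=|\langle\theta_x-\theta_{\tau x},z_xz_j^T\rangle|
\le2\|\theta_x-\theta_{\tau x}\|.
\end{equation}
Throughout this proof, $x$ and $x'$ in sums and maxima range over $X$.

(C3) Take $U=\cT_{>t}$. A switch opening at $x>t$ is live in $x-t$ of its
classes. By \eqref{EQ:switch} and Lemma~\ref{LEM:rectangles}(1),
\[
\theta^T\Gamma\theta\ge
cK\sum_{t<x<x'}\frac{x-t}{n-x}\,\|\theta_x-\theta_{x'}\|^2.
\]
We may assume that $X$ has at least two elements greater than $t$, as
otherwise $Q_t=0$. Then $A=\sum_{x>t}(x-t)\ge c(n-t)^2$, and
\[
Q_t(\theta)=\frac1A\sum_{t<x<x'}(x-t)(x'-t)\|\theta_x-\theta_{x'}\|^2.
\]
Hence $\theta^T\Gamma\theta\ge cKQ_t(\theta)$. For $t<x<x'$ we have
$Q_t(\theta)\ge\frac12(x-t)\|\theta_x-\theta_{x'}\|^2$. So by \eqref{EQ:w} we
may take $\delta_x=O(1/(K(x-t)))$ for $x>t$, and $\delta_x=0$ otherwise. By
Lemma~\ref{LEM:energy} we may then take $\delta=O(\ell/K)=O(\ell^{-7})$.
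Lemma~\ref{LEM:gram} gives (C3).

(C2) Take $U=\cA$ or $\cB$. Then $|U|\ge N/6$, so by \eqref{EQ:switch} we
have $\Gamma=\gamma\Omega$ with $pN/12\le\gamma\le N$. Omitting the terms
$w_{i0}$ and arguing as above, we also have
\begin{equation}\label{EQ:single}
\theta^T\Gamma\theta\ge cK\sum_{x<x'}\|\theta_x-\theta_{x'}\|^2
\ge cKn\max_{x,x'}\|\theta_x-\theta_{x'}\|^2.
\end{equation}
By \eqref{EQ:w} and \eqref{EQ:omega}, we may take $\delta_x=O(1/(Kn))$ and
$\delta=O(1/K)$. Lemma~\ref{LEM:gram} gives (C2).

(C1) Let $f$ run over the members as they stand after step $j-1$. Given the
history, $(f(j),f(j+1))$ is a uniformly random pair of distinct unused
values, so $\operatorname{Cov}\Phi(f)\preceq\frac12\E\,v(f)v(f)^T$. A unit has
at most two members, and conditional expectation does not increase
covariance. Therefore
\begin{equation}\label{EQ:cov}
\sum_i\E(\nu_i\nu_i^T\mid\text{history})\preceq\E(F\mid\text{history}),
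\qquad\text{where }F=\sum_fv(f)v(f)^T.
\end{equation}

At most two switches open before $j$ and close at $j$ or $j+1$. For
$a\in\{\pm1\}^2$, obtain $f^a$ from $f$ by resetting these switches: the one
closing at $j$ agrees with $g$ if and only if $a_1=1$, and the one closing at
$j+1$ agrees with $g$ if and only if $a_2=1$. Then $f$ is one of the four
permutations $f^a$. Each $v(f^a)$ is an affine function of the other signs,
with coefficients determined by the skeleton. The non-zero coefficients of
these signs satisfy the bound in \eqref{EQ:w}, with $\tau x\in X$.

For each $a$, apply Lemma~\ref{LEM:gram} to the vectors $v(f^a)$ three times:
for the members of $\cA$, for the first members of all other units, and for
the second members of the twins. Each time $\Gamma=|U|\Omega$ with
$|U|\ge N/6$. So \eqref{EQ:single} and \eqref{EQ:omega} again allow
$\delta_x=O(1/(Kn))$ and $\delta=O(1/K)$. Adding the twelve upper bounds shows
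that, w.h.p., if step $j$ is reached then $F\preceq8N\Omega$.

By Markov's inequality, w.h.p.\ the conditional probability, given the
history, that this statement fails is at most $n^{-3}$. Also
$F\preceq Nn^3\Omega$ always. So (C1) follows from \eqref{EQ:cov}.

(C4) For each pair of values, the number of singles with a switch opening at
$j$ and carrying that pair is binomial, with mean at least $cpN/n^2\ge n$.
W.h.p.\ all these numbers are at least $R$. This supplies the bundles of
level $0$.

Let $1\le t\le t_*$, $h\in\{1,2\}$ and $u>h$. Consider the active twins in
$\cH_h$ with a switch opening at $t$ and carrying $\{h,u\}$. Summing
\eqref{EQ:switch} over $x'$ shows that their expected number is at least
$cNp^2/n^2=cKn$. Each gives a uniformly random edge
$\{y,y'\}=\{g(j),g(\tau j)\}$ on $[n]\setminus\{h,u\}$. It has level $t$, and
component $t$ of its vector is $\pm(e_u-e_h)(e_y-e_{y'})^T$. With suitable
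signs, these components telescope along a path. Apply Lemma~\ref{LEM:paths}
to $R$ copies of each edge of $T_u$ if $h=1$, and to $R$ copies of
$\{1,y_u\}$ if $h=2$. The paths are the required bundles, and different
triples $(t,h,u)$ use different twins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
For large $n$, Lemmas~\ref{LEM:step} and~\ref{LEM:conditions} show that
w.h.p.\ all $n-1$ steps succeed. The resulting list is $(n-1)$-balanced, and
hence uniform.

It remains to show that, for each fixed $n>2$, all sufficiently large indices
occur. For $n=3$ index $1$ occurs, so let $n\ge4$. We first find integer
weights $m_f$, possibly negative, which satisfy the conditions for a uniform
list of index $1$. (Integer solutions of such equations were studied by
\citet{MN11}.) Start with any weights of total $n(n-1)$, and suppose that the
conditions hold for the first $j-1$ positions.

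The counts in Lemma~\ref{LEM:fractional}(1) are linear in the weights, so the
integer vector $d=\sum m_f\Phi(f)-b$ is a real combination of vectors $v(g)$.
Moving one unit of weight from $g\circ(j\;\,j+1)$ to $g$ adds $v(g)$ to $d$,
without affecting the earlier positions. Such moves clear $d_0$. Next we clear
$d_1,\ldots,d_{t_*}$ in turn, using Lemma~\ref{LEM:rectangles}(2) and the
vectors $v(g)-v(g\circ(t\;\,x'))$ with $t<x'\notin\{j,j+1\}$. If $j=n-1$, the
remaining component $d_{n-2}$ then vanishes by Lemma~\ref{LEM:fractional}(2).
This completes the induction.

The list of all permutations is uniform of index $(n-2)!$. Adding enough
copies of it makes the weights non-negative, and gives an index congruent to
$1$ modulo $(n-2)!$. Superposing squares of these two coprime indices gives
all large indices. We choose $C$ to cover the finitely many small values of
$n$.
\end{proof}

\section{Schur optimality and pairwise-variance aberration}

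Put $\mu_0(n)=\lceil Cn(\log n)^{10}\rceil$. A semi-Latin square is
\textit{Schur optimal} if, for every $r$, it maximises the sum of the $r$
smallest canonical efficiency factors among semi-Latin squares of its size.
Theorem~2 of \citet{BS21} identifies the Schur optimal squares with the
uniform ones, under the hypothesis that a uniform one exists. For large index
we can now drop that hypothesis.

\begin{cor}
If $n>2$ and $\mu\ge\mu_0(n)$, then Schur optimal $(n\times n)/(\mu(n-1))$
semi-Latin squares exist, and a square of this size is Schur optimal if and
only if it is uniform.
\end{cor}

Let $\eta_i(S)$ count the unordered pairs of distinct treatments of $S$ that
share exactly $i$ cells. Following \citet{Morgan10}, \citet{BS21} rank uniform
squares by their \textit{pairwise-variance (PV) aberration}
$(\eta_0(S),\ldots,\eta_n(S))$, preferring lexicographically smaller vectors.
The pairs counted by $\eta_0(S)$ are those whose difference is estimated with
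the greatest variance. They proved that $\eta_0(S)\ge nk^2/2$, and that this
bound can be attained exactly when $n-1$ MOLS of order $n$ exist.

The next result gives an upper bound for every order. Its construction is a
variant of the divide-and-conquer method described by \citet{FPY15}.

\begin{thm}\label{TH:PV}
Let $n>2$, let $q\le n$ be a prime power, and put $d=n-q$.
\begin{enumerate}
\item For each $\lambda\ge\mu_0(n)$ there is a uniform $(n\times n)/k$
semi-Latin square $S$ of index $\lambda q(q-1)$ with
\[ \eta_0(S)\le\Bigl(2d+1-\frac{d(d+1)}n\Bigr)\frac{nk^2}2. \]
\item For each $\mu\ge2n^2\mu_0(n)$, a uniform square $S$ of order $n$ and
index $\mu$ with least PV aberration satisfies
$\eta_0(S)\le(2d+1+o(1))nk^2/2$, where the $o(1)$ term depends only on $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Pi$ be the sharply $2$-transitive affine group on $[q]$, extended to fix
each value greater than $q$. Take a uniform list of order $n$ and index
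$\lambda$. For each $f$ in it, choose a permutation $\hat f$ such that
$\hat f(x)=f(x)$ when $f(x)>q$, and $\hat f(x)=x$ when both $x\le q$ and
$f(x)\le q$. Let $S$ be the list of all $\pi\circ\hat f$ with $\pi\in\Pi$.
On any two positions, as $\pi$ varies, $\pi\circ\hat f$ and $\pi\circ f$ take
each pair of values equally often. So $S$ is uniform, of index $\lambda q(q-1)$.

Choose $\pi\circ\hat f$ and $\pi'\circ\hat f'$ independently at random from
$S$. With probability $(q-1)/q$ there is an $x\le q$ with $\pi(x)=\pi'(x)$.
Fix such an $x$. With probability $(q/n)^2$, both $f(x)$ and $f'(x)$ are at
most $q$, and then the two treatments share a cell. Hence
$2\eta_0(S)/(nk)^2\le1-q(q-1)/n^2$, which is part~1.

For part~2, write $\mu=\lambda q(q-1)+r$, where $\lambda\ge\mu_0(n)$ and
$\mu_0(n)\le r<\mu_0(n)+n^2$. Superpose the square from part~1 and any uniform
square of index $r$. At most $(r/\mu)(nk)^2$ pairs involve a treatment of the
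second square, and $nr/\mu\le1/n+n/\mu_0(n)=o(1)$.
\end{proof}

For $d=0$, part~1 meets the lower bound. For $d=1$ its factor tends to $3$,
as does that of the square constructed by \citet{BS21}. For large $n$ there
is a prime in $[n-n^{0.525},n]$, by \citet{BHP01}, so we obtain the following.

\begin{cor}
If $\mu\ge2n^2\mu_0(n)$, then in a uniform semi-Latin square of order $n$ and
index $\mu$ with least PV aberration, the proportion of pairs of treatments
sharing no cell is $O(n^{-0.475})$.
\end{cor}

We do not know whether the factor $2d+1$ can be improved when $q$ is as large
as possible and $n-1$ MOLS of order $n$ do not exist.

\section{Affine resolvable designs, orthogonal arrays and BIBDs}

\citet[Section~6]{BS21} derive two further designs from a uniform square of
order $n$ and index $\mu$. Adjoining $\mu$ new treatments to all the cells of
each row gives an affine resolvable design, which is equivalent to an
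orthogonal array of strength $2$. Doing the same for both rows and columns,
and dualising, gives a balanced incomplete-block design (BIBD).
Theorem~\ref{TH:main} therefore has the following consequence.

\begin{cor}
For all $n>2$ and $\mu\ge\mu_0(n)$, the following exist:
\begin{enumerate}
\item an affine resolvable design for $\mu n^2$ treatments in $n^2$ blocks of
size $\mu n$;
\item an orthogonal array of strength $2$ with $\mu n^2$ rows, $n$ columns
and $n$ symbols;
\item a BIBD for $n^2$ treatments in blocks of size $n$, with each pair of
treatments in $\mu$ blocks.
\end{enumerate}
Repeated rows and repeated blocks are allowed.
\end{cor}

Thus $O(n^3(\log n)^{10})$ rows suffice in part~2 for every $n$. The
constructions of \citet{HS24} are explicit and apply to all strengths. For
these parameters, their Reed--Solomon construction gives $O(n^{12})$ rows, or
$O(n^6(\log n)^4)$ under the generalised Riemann hypothesis.

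Our last steps each solve about $n^3$ equations with at most $\mu n(n-1)$
signs. So, although the power of the logarithm could probably be lowered, an
index $o(n)$ for all orders appears to need a different method.

\end{document}
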